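\documentclass[]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{b}}
\newcommand{\lb}{\underline{b}}

\title{Delay-independent stability without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For monotone systems, stability under arbitrary delays can often be read off from the vector field. For networks without monotonicity many sufficient conditions are available, but exact conditions have been confined to linear and other special models. We give exact conditions for general nonlinear networks of scalar nodes whose links carry arbitrary bounded, heterogeneous, time-varying delays. They are stated in terms of self-sustaining boxes, which are defined by sign conditions on the vector field. We prove that these boxes are precisely the ranges of the periodic solutions that periodic delays can produce, and that every bounded solution accumulates on one of them. This is a Poincar\'e--Bendixson alternative valid in every dimension. For networks with bounded solutions, self-regulated nodes and arbitrary couplings, we deduce that an equilibrium is globally asymptotically stable for all bounded delays if and only if it is the only self-sustaining box. No critical case is excluded. For smooth networks without self-regulation, the same condition and a test on the linearization characterize global asymptotic stability with local exponential convergence. Both criteria are decidable for semialgebraic models on a compact box. We also show that smooth delays suffice to expose a failure of the criterion, that arbitrarily slow sinusoidal delays suffice when the links have strict signs, and that every multistable self-regulated network oscillates for some periodic delays.
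\end{abstract}

\section{Introduction}

Networks whose nodes react to outdated information arise in neural and genetic regulation, population dynamics, and distributed control. The delays are rarely known, and they usually differ between links and change over time. One therefore wants to know when an equilibrium is globally stable whatever the delays are. Most is known for monotone systems, whose solutions preserve an order~\cite{hirsch,smith}. In the linear and homogeneous cases, stability without delay implies stability for all delays~\cite{bmv}. Devane and Lestas~\cite{dl} dispensed with homogeneity by building delay-independent regions of attraction from a single undelayed trajectory, and the local theory was extended to unbounded delays in~\cite{fbj}.

Many networks, however, mix activation with inhibition or have couplings that are not monotone at all. The standard remedy is to enclose the network in a monotone system. This idea goes back to M\"uller~\cite{muller}. It underlies monotone embeddings~\cite{ess}, comparison with interval maps~\cite{is}, strong attractors~\cite{lr,bb}, results on positive and biochemical networks~\cite{bm,sontag}, and the nested-box condition for asynchronous iterations~\cite{bertsekas}. These methods give sufficient conditions. Exact conditions are known for linear systems~\cite{cm,la,hs}, for Lotka--Volterra systems~\cite{hs}, and for local stability of additive neural networks~\cite{campbell}; there necessity comes from a linear problem. For totally asynchronous iterations there are converse theorems on finite state spaces~\cite{ud} and of Lyapunov type~\cite{tsitsiklis}. We know of no exact finite-dimensional condition for global stability of a general nonlinear network under bounded delays. There are two obstacles. The failure of a global condition need not be visible in any linearization. Moreover, the enclosure conditions are not in fact necessary, since bounded delays can tolerate a loop gain of exactly one~\cite{hs,tbt}.

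In this paper we give such a condition. We identify a class of boxes, called self-sustaining, and show for an arbitrary network that they account for all recurrent behavior that delays can produce. For networks with bounded solutions this leads to necessary and sufficient conditions for delay-independent global stability, with no monotonicity, homogeneity or gain bound imposed on the couplings. The conditions cover stable networks that have no invariant box around the equilibrium. They also show that the enclosure method loses nothing except on the boundary of the stable class.

Sections~\ref{sec:not} and~\ref{sec:prob} fix the notation and the model. Section~\ref{sec:res} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:disc} relates them to earlier criteria and examines the hypotheses, and Section~\ref{sec:concl} concludes. Two elementary lemmas are proved in the Appendix.

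\section{Notation}\label{sec:not}

For vectors, $x\le y$ and $x\ll y$ mean $x_i\le y_i$ and $x_i<y_i$ for all $i$, and $|x|$ is the maximum norm. For a matrix $A$, we write $|A|$ for the matrix of absolute values and $\varrho(A)$ for the spectral radius. When a delay bound $r$ is fixed, we put $\|x\|_t:=\max_{\sigma\in[t-r,t]}|x(\sigma)|$.

A \emph{box} is a product $B=[\lb,\ub]$ of nonempty compact intervals $B_i=[\lb_i,\ub_i]$, its \emph{sides}. A side is \emph{degenerate} if it is a single point. A box always has $2n$ \emph{faces}: for each $i$, an upper face at level $\ub_i$ and a lower face at level $\lb_i$.

\section{Problem formulation}\label{sec:prob}

Let $X=X_1\times\dots\times X_n$ be a product of closed intervals with nonempty interior, such as $\R^n$, $\R^n_+$ or a box. All boxes below lie in $X$. Let $f_i:X_i\times X\to\R$ be locally Lipschitz, with $f_i(s,y)\ge0$ when $s=\min X_i$ and $f_i(s,y)\le0$ when $s=\max X_i$. We study the network
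\begin{equation}\label{net}
\dot x_i(t)=f_i\Big(x_i(t),\big(x_j(t-\tau_{ij}(t))\big)_{j=1}^n\Big)
\end{equation}
and its undelayed version
\begin{equation}\label{und}
\dot x_i=f_i(x_i,x).
\end{equation}
The \emph{delays} are arbitrary measurable functions $\tau_{ij}:\R_+\to[0,r]$, for an arbitrary $r<\infty$. Each continuous initial condition $[-r,0]\to X$ determines a unique maximal Carath\'eodory solution~\cite{hale}, and it stays in $X$. Systems \eqref{net} and \eqref{und} have the same equilibria.

An equilibrium $x^*$ is \emph{delay-independently globally asymptotically stable} (DI-GAS) if two properties hold. First, for all $r$ and $\epsilon>0$ there is $\delta>0$ such that, for all delays bounded by $r$, $\|x-x^*\|_0\le\delta$ implies $|x(t)-x^*|\le\epsilon$ for $t\ge0$. Second, for all delays, every solution converges to $x^*$. It is \emph{delay-independently locally exponentially stable} (DI-LES) if for each $r$ there are $C,\lambda,\delta>0$ such that, for all delays bounded by $r$, $\|x-x^*\|_0\le\delta$ implies $|x(t)-x^*|\le Ce^{-\lambda t}\|x-x^*\|_0$.

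For a box $B$ and $s\in X_i$, put
\[
m_i(s,B):=\min_{y\in B}f_i(s,y),\quad M_i(s,B):=\max_{y\in B}f_i(s,y).
\]
These functions are continuous, and locally Lipschitz in $s$. The interval $[m_i(s,B),M_i(s,B)]$ equals $f_i(s,B)$ and grows with $B$.

\begin{defn}\normalfont
A box $B$ is \emph{self-sustaining} if, for every $i$, one of the following holds:
\begin{itemize}
\item $B_i$ is nondegenerate, and $m_i(s,B)<0<M_i(s,B)$ for all $s\in B_i$;
\item $B_i=\{b_i\}$, and $m_i(b_i,B)\le0\le M_i(b_i,B)$.
\end{itemize}
\end{defn}

The self-sustaining boxes with one point are exactly the equilibria.

Call the $i$th upper face of $B$ \emph{expanding} if $M_i(\ub_i,B)>0$, and the $i$th lower face expanding if $m_i(\lb_i,B)<0$. An expanding face can be moved slightly outward within $X$, and it remains expanding. It also remains expanding when other faces move outward. A box with no expanding face is called \emph{invariant}. Solutions starting in such a box stay in it for all delays.

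We say that the network \emph{has bounded solutions} if, for all delays, every solution exists on $\R_+$ and is bounded. This is necessary for DI-GAS. It holds if every box lies in an invariant box, for instance if $X$ is compact, or if $f_i(s,y)=-d_is+h_i(y)$ with $d_i>0$ and $h_i$ bounded.

\begin{defn}\normalfont
The network is \emph{self-regulated} if $s\mapsto\operatorname{sign}f_i(s,y)$ is nonincreasing for all $i$ and $y$.
\end{defn}

This places no restriction on the dependence on $y$. It holds for all models $\dot x_i=-d_ix_i+h_i(\cdot)$ with $d_i\ge0$, which include Hopfield, gene regulatory, Nicholson and Mackey--Glass networks. It also holds for self-limiting Lotka--Volterra systems in logarithmic coordinates. In a self-regulated network, a nondegenerate side satisfies Definition~1 exactly when both of its faces are expanding:
\begin{equation}\label{faces}
m_i(\lb_i,B)<0<M_i(\ub_i,B).
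\end{equation}

Finally, the network has \emph{fixed signs} if each $f_i(s,y)$ is, for each $j$, either nondecreasing in $y_j$ throughout its domain (we then set $\nu_{ij}=2$) or else nonincreasing throughout ($\nu_{ij}=1$). The signs are \emph{strict} if $f_i$ is strictly monotone in every $y_j$ on which it depends. The graph of the network has an edge $j\to i$ when $f_i$ depends on $y_j$.

\section{Stability results}\label{sec:res}

Our main result settles the delay-independent stability problem for self-regulated networks with bounded solutions.

\begin{thm}\label{t1}
Let the network be self-regulated and have bounded solutions, and let $x^*$ be an equilibrium. The following are equivalent.
\begin{itemize}
\item[(a)] $x^*$ is DI-GAS.
\item[(b)] For no periodic delays does \eqref{net} have a periodic solution other than $x\equiv x^*$.
\item[(c)] The only self-sustaining box is $\{x^*\}$.
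\end{itemize}
If $X=\R^n$, they are also equivalent to:
\begin{itemize}
\item[(d)] For all bounded $C^\infty$ delays, every solution converges to $x^*$.
\end{itemize}
\end{thm}

\begin{rem}\normalfont
Condition (c) involves neither delays nor trajectories. It is a sign condition in the $2n$ unknowns $\lb,\ub$. Since attractivity implies (b), the theorem also shows that attractivity for all delays forces Lyapunov stability.
\end{rem}

Self-regulation can be dropped if local convergence is required to be exponential. The local part of the criterion concerns the linear network
\begin{equation}\label{lin}
\dot\xi_i(t)=-d_i\xi_i(t)+\sum_j a_{ij}\xi_j(t-\tau_{ij}(t))
\end{equation}
on $\R^n$. With $D=\operatorname{diag}(d_i)$ and $A=(a_{ij})$, consider the condition
\begin{equation}\label{H}
\min_i d_i>0,\quad \det(D-A)\ne0,\quad \varrho(D^{-1}|A|)\le1 .
\end{equation}

\begin{prop}\label{p1}
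The origin of \eqref{lin} is DI-GAS if and only if \eqref{H} holds, and it is then DI-LES.
\end{prop}

For constant off-diagonal delays, this is the criterion of Hofbauer and So~\cite{hs}.

\begin{thm}\label{t2}
Let the $f_i$ be arbitrary $C^1$ functions for which the network has bounded solutions, and let $x^*$ be an equilibrium in the interior of $X$. Then $x^*$ is both DI-GAS and DI-LES if and only if $\{x^*\}$ is the only self-sustaining box and \eqref{H} holds for
\[
d_i=-\frac{\partial f_i}{\partial s}(x_i^*,x^*),\qquad a_{ij}=\frac{\partial f_i}{\partial y_j}(x_i^*,x^*).
\]
\end{thm}

Both theorems rest on the following result, which holds for every network.

\begin{thm}\label{t3}
(i) Let $x$ be a bounded solution of \eqref{net}. Then the box $[\liminf_{t\to\infty}x(t),\limsup_{t\to\infty}x(t)]$ contains a self-sustaining box which either has more than one point, or is an equilibrium $x^*$ with $\liminf_{t\to\infty}\|x-x^*\|_t=0$.

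(ii) A box is self-sustaining if and only if, for some periodic delays, it is the smallest box containing a periodic solution of \eqref{net}.
\end{thm}

\begin{rem}\normalfont
Thus a bounded solution that stays away from the equilibria, for example a chaotic solution of \eqref{und}, forces a nonconstant periodic solution for some periodic delays.
\end{rem}

The delays constructed in (ii) are of sample-and-hold type. The next theorem shows that the obstruction is not caused by their jumps.

\begin{thm}\label{t4}
Let $B$ be a self-sustaining box with more than one point.

(i) If $B$ lies in the interior of $X$, there are bounded $C^\infty$ delays, a solution $x$, and a nonconstant periodic function $p$ with $x(t)-p(t)\to0$.

(ii) Suppose that the network is self-regulated with fixed signs, and that $B$ has no degenerate side and lies in an invariant box. Then there is $\theta>0$ such that, for every $T>\pi\theta$ and the delays
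\begin{equation}\label{sin}
\tau_{ij}(t)=\nu_{ij}T-\theta\sin^2(\pi t/T),
\end{equation}
all solutions from a nonempty open set of initial conditions satisfy $x((2k+1)T)\ge\ub$ and $x((2k+2)T)\le\lb$ for all $k\ge0$.
\end{thm}

In \eqref{sin}, both the rate bound $|\dot\tau_{ij}|\le\pi\theta/T$ and the relative amplitude tend to zero as $T\to\infty$. We record three consequences.

\begin{cor}\label{c1}
Let $X$ be compact, and let $X$ and the $f_i$ be semialgebraic over $\mathbb{Q}$. Under the hypotheses of Theorem~\ref{t1} or~\ref{t2}, the stability property characterized there is decidable. In a semialgebraic family of such networks, it holds on a semialgebraic set of parameters.
\end{cor}

\begin{cor}\label{c2}
Let the network be self-regulated with strict signs, and let every box lie in an invariant box. Fix any $\mu\in(0,1)$. An equilibrium is DI-GAS if and only if it attracts all solutions for all delays \eqref{sin} with $\pi\theta/T\le\mu$.
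\end{cor}

\begin{cor}\label{c3}
Let the network be self-regulated, and let \eqref{und} have two asymptotically stable equilibria. Then \eqref{net} has a nonconstant periodic solution for some periodic delays. If the hypotheses of Corollary~\ref{c2} hold and the graph is strongly connected, then the conclusion of Theorem~\ref{t4}(ii) holds for some box without degenerate sides.
\end{cor}

\begin{rem}\normalfont
If all signs are positive, \eqref{net} is monotone and \eqref{sin} is a single common delay. With a constant delay, generic solutions of such systems converge to equilibria under the usual irreducibility conditions~\cite[Ch.~5]{smith}. Corollary~\ref{c3} shows that, in \emph{every} bistable network of this class, generic convergence fails for an arbitrarily slow modulation of a long delay. Related effects of modulation are known in physics as front pinning~\cite{mgb} and laminar chaos~\cite{mor}.
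\end{rem}

\section{Proofs of the results}\label{sec:proofs}

We first prove Theorems~\ref{t3} and~\ref{t4}, and then the stability criteria. It is convenient to treat all delays with a given bound at once. A continuous function $z$ from an interval into $X$ is an \emph{$r$-trajectory} if, on the set of $t$ for which $[t-r,t]$ lies in the interval, it is locally absolutely continuous and satisfies almost everywhere
\begin{equation}\label{incl}
m_i(z_i(t),Q_z(t))\le\dot z_i(t)\le M_i(z_i(t),Q_z(t)),
\end{equation}
where $Q_z(t):=\prod_j z_j([t-r,t])$. Every solution with delays bounded by $r$ is an $r$-trajectory. If $z$ takes values in a box $B$, then \eqref{incl} also holds with $B$ in place of $Q_z(t)$.

We use two facts from the Appendix. By Lemma~\ref{cross}, a coordinate can rise from one level to another only if $M_i(\cdot,B)>0$ on the \emph{closed} interval between them. By Lemma~\ref{comp}, bounded families of $r$-trajectories are precompact, and their limits are $r$-trajectories.

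\begin{lem}\label{rec}
Let $z$ be a bounded $r$-trajectory on $[-r,\infty)$ or on $(-\infty,0]$. There are times $t_k\to\infty$, respectively $t_k\to-\infty$, such that $z(\cdot+t_k)$ converges locally uniformly on $\R$ to a function $w$ for which $\prod_j\overline{w_j(\R)}$ is a self-sustaining box.
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{comp}, the limits of translates of $z$ along such sequences form a nonempty compact set of $r$-trajectories on $\R$. This set is invariant under translation, so it contains a minimal compact invariant set $\mathcal M$. The forward and the backward translates of any $w\in\mathcal M$ are each dense in $\mathcal M$. Hence the compact set $B_j:=\{w_j(0):w\in\mathcal M\}$ is the closure of $w_j([0,\infty))$, and also of $w_j((-\infty,0])$, for every $w\in\mathcal M$. In particular $B=\prod_jB_j$ is a box.

If $B_i=\{b_i\}$, then $\dot w_i=0$, and \eqref{incl} gives $m_i(b_i,B)\le0\le M_i(b_i,B)$. Otherwise let $s\in B_i$, and choose $w\in\mathcal M$ with $w_i(0)=s$. If $s<\ub_i$, then $w_i(t)>s$ for some $t>0$. If $s=\ub_i$, then $w_i(t)<s$ for some $t<0$. In both cases Lemma~\ref{cross} gives $M_i(s,B)>0$. The inequality $m_i(s,B)<0$ follows symmetrically.
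\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t3}]
Part (i) follows from Lemma~\ref{rec}. In a periodic solution, each coordinate is either constant or travels from its minimum to its maximum and back. Its smallest box is therefore self-sustaining, by \eqref{incl} and Lemma~\ref{cross}.

Conversely, let $B$ be self-sustaining. We first regard each node as a control system $\dot p_i=f_i(p_i,u^i)$ with inputs $u^i\in B$, and then realize the inputs by delays. Letting delays select the worst data is the device used for linear iterations in~\cite{cm}.

\textbf{Step 1:} Let $B_i$ be nondegenerate. The relatively open sets $\{s:f_i(s,y)>0\}$, $y\in B$, cover $B_i$. Hence $B_i$ has a finite partition into closed intervals, on each of which $f_i(\cdot,y)>0$ for a single $y\in B$. Using these inputs in turn steers $p_i$ from $\lb_i$ to $\ub_i$ in finite time. In the same way, a piecewise constant input steers it back. Since $0\in f_i(\lb_i,B)$, a constant input then holds it at $\lb_i$. If $B_i$ is degenerate, we use only the holding input.

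Take $T$ larger than all the round-trip times. We obtain $T$-periodic piecewise constant inputs $u^i$ with values in $B$, and $T$-periodic solutions $p_i$ with $p_i([0,T])=B_i$.

\textbf{Step 2:} Let $u^i$ be constant on a piece $[t',t'')\subseteq[0,T)$. For each $j$, choose a \emph{sampling time} $\sigma\in[-T,0]$ with $p_j(\sigma)=u^i_j(t')$, and put $\tau_{ij}(t)=t-\sigma$ on the piece. Extend $\tau_{ij}$ periodically. Then $0\le\tau_{ij}\le2T$ and $p_j(t-\tau_{ij}(t))=u^i_j(t)$, so $p$ solves \eqref{net}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t4}(i)]
We smooth the jumps over very short windows, and absorb the resulting errors by integrating backward from $t=\infty$. The second idea is borrowed from the infinite-time relaxation theorem of~\cite{isw}.

\textbf{Step 1:} Let $I$ be the set of nondegenerate sides. For $i\in I$, choose an interval $B_i'$ in the interior of $X_i$ that contains $B_i$ in its interior, and on which $m_i(\cdot,B)<0<M_i(\cdot,B)$. Repeat the preceding construction with $p_i$ traversing $B_i'$ and with inputs still in $B$.

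There are finitely many input values, and the interior partition points can be moved slightly without changing them. So we may assume that no partition point of $B_j'$ is the $j$th component of an input value. For $j\in I$, take every sampling time on the rising part of $p_j$ in the preceding period. By periodicity, there are $c,\eta>0$ such that, within distance $2\eta$ of every such sampling time, $u^j$ is constant and $\dot p_j\ge c$.

\textbf{Step 2:} Let $N$ be a box containing the values of $p$ in its interior. Let $L>0$ be a Lipschitz constant and $\Lambda>0$ a bound for all the $f_i$ on $N_i\times N$. Let $\epsilon>0$ be small. Let $W_i$ be a union of \emph{windows} $[t',t'+\delta_{t'}]$, one at the start of each piece of $u^i$ with $t'>0$. Choose $\delta_{t'}\le\epsilon$ so small that each window lies in its piece and
\[
4\Lambda\int_{W_i}e^{2Lt}\,dt\le\epsilon .
\]
Let $\mathcal Z$ be the set of Lipschitz functions $z:[-3T,\infty)\to\R^n$ such that
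\begin{itemize}
\item $z-p$ is constant on $[-3T,0]$;
\item $|z(t)-p(t)|\le\epsilon e^{-2Lt}$ for $t\ge0$;
\item almost everywhere, $|\dot z_i-\dot p_i|$ is at most $2\Lambda$ on $W_i$ and at most $L\epsilon$ off $W_i$.
\end{itemize}
This set is convex, and compact for locally uniform convergence.

For small $\epsilon$, each $z\in\mathcal Z$ takes values in $N$. Also, for $j\in I$, the function $z_j$ is strictly increasing within distance $\eta$ of each sampling time $\sigma$ of $p_j$. In that neighborhood there is exactly one time $\sigma(z)$ with $z_j(\sigma(z))=p_j(\sigma)$, and it depends continuously on $z$.

For $j\notin I$, put $R^z_{ij}(t)=t$. For $j\in I$, let $R^z_{ij}$ equal the corresponding $\sigma(z)$ on each piece of $u^i$, except on its window. On the window, let it pass from the previous value to the new one by a fixed monotone $C^\infty$ cutoff that is flat at both ends. Then $t-R^z_{ij}(t)$ is a $C^\infty$ delay with values in $[0,3T]$.

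\textbf{Step 3:} Define
\begin{align*}
g^z_i(t)&:=f_i\big(z_i(t),(z_j(R^z_{ij}(t)))_j\big)-f_i(p_i(t),u^i(t)),\\
(\Phi z)_i(t)&:=p_i(t)-\int_{\max(t,0)}^\infty g^z_i(t')\,dt' .
\end{align*}
Off $W_i$, the $j$th delayed argument equals $u^i_j(t)$ if $j\in I$, and is within $\epsilon e^{-2Lt}$ of it if $j\notin I$. Hence $|g_i^z(t)|\le L\epsilon e^{-2Lt}$ off $W_i$, while $|g_i^z|\le2\Lambda$ on $W_i$. For $t\ge0$, each of these two sets contributes at most $\frac12\epsilon e^{-2Lt}$ to the integral. Thus $\Phi$ maps $\mathcal Z$ into itself, and it is continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $z$. This fixed point solves \eqref{net} with the delays $t-R^z_{ij}(t)$, and $z(t)-p(t)\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t4}(ii)]
Let $K\supseteq B$ be an invariant box. All faces of $B$ are expanding, so $B$ lies in the interior of $K$. By self-regulation and compactness there is $c>0$ such that, for $s\in K_i$,
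\[
s\le\ub_i\Rightarrow M_i(s,B)\ge c,\qquad s\ge\lb_i\Rightarrow m_i(s,B)\le-c .
\]
Let $\theta$ be the length of the longest side of $K$ divided by $c$. For $T>\pi\theta$, put
\[
J_k:=[kT+\tfrac T2,(k+1)T],\quad P_k:=[kT+\tfrac T2+\theta,(k+1)T].
\]
The function $t+\theta\sin^2(\pi t/T)$ is increasing and maps $J_k$ onto $P_k$. Hence $t-\tau_{ij}(t)\in P_{k-\nu_{ij}}$ for $t\in J_k$.

Say that $x$ is \emph{correct on $P_k$} if $x\ge\ub$ on $P_k$ when $k$ is even, and $x\le\lb$ on $P_k$ when $k$ is odd. The initial conditions $[-2T,0]\to K$ that are correct on $P_{-2}$ and $P_{-1}$ contain a nonempty open set. Their solutions stay in $K$.

Suppose that $x$ is correct on $P_{k-2}$ and $P_{k-1}$, with $k\ge0$ even. On $J_k$, node $i$ receives values at least $\ub_j$ along positive links and at most $\lb_j$ along negative links. Hence $\dot x_i\ge M_i(x_i,B)$ on $J_k$. It follows that $x_i$ reaches $[\ub_i,\infty)$ within time $\theta$ and remains there until the end of $J_k$. So $x$ is correct on $P_k$. The case of odd $k$ is symmetric, and induction completes the proof.
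\end{IEEEproof}

We turn to stability. Theorem~\ref{t3} shows that, under condition (c), every bounded solution returns arbitrarily close to $x^*$. It does not exclude excursions that leave $x^*$ and come back. Such an excursion spans a box whose faces are expanding, except possibly for those passing through $x^*$. We therefore call a box \emph{anchored} at $x^*$ if it contains $x^*$ and, for each $i$, every $i$th face at a level other than $x_i^*$ is expanding.

The next lemma detaches the remaining faces from $x^*$. It uses the running minima of one undelayed trajectory, adapting the constructions in~\cite{rrd,dl}.

\begin{lem}\label{anch}
Let the network be self-regulated, and let $x^*$ be an equilibrium. Suppose that every solution of \eqref{und} starting near $x^*$ exists on $\R_+$ and has $x^*$ as an $\omega$-limit point. If some box other than $\{x^*\}$ is anchored at $x^*$, then there is a self-sustaining box with more than one point.
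\end{lem}

\begin{IEEEproof}
Translate so that $x^*=0$, and call a face \emph{null} if its level is $0$. Choose an anchored box $B$ with the smallest number of null faces. Then $B\ne\{0\}$.

\textbf{Step 1:} If $E\supseteq B$ is anchored, then $E$ has the same null faces as $B$, and none of them is expanding for $E$. Indeed, a face that is not null in $B$ is not null in $E$, so the first claim follows from the choice of $B$. An expanding null face could be moved slightly outward, which would give an anchored box with fewer null faces.

\textbf{Step 2:} After reflecting some coordinates, the indices split into three sets:
\[
I_0:\ B_i=\{0\},\quad I_1:\ \lb_i=0<\ub_i,\quad I_2:\ \lb_i<0<\ub_i .
\]
Take a solution $y$ of \eqref{und} that has $0$ as an $\omega$-limit point, with $y(0)\in B$ and $y_i(0)>0$ for $i\in I_1$. Let $E(T)$ be the smallest box containing $B$ and $y([0,T])$.

A face of $E(T)$ that lies beyond $B$ is reached by $y$ from the inside, so it is expanding by Lemma~\ref{cross}. The faces inherited from non-null faces of $B$ are expanding as well. Hence $E(T)$ is anchored, and Step~1 applies to it. For $i\in I_0$, its $i$th side is $\{0\}$ and $f_i(0,\cdot)=0$ on $E(T)$. For $i\in I_1$, we have $m_i(0,E(T))\ge0$, so Lemma~\ref{cross} shows that $y_i$ cannot reach $0$. Consequently
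\[
\ell_i(T):=\min_{0\le t\le T}y_i(t)>0,\qquad i\in I_1,
\]
and $\ell_i(T)\to0$ as $T\to\infty$.

\textbf{Step 3:} Obtain $G(T)$ from $E(T)$, and $B(T)$ from $B$, by raising the lower faces with $i\in I_1$ to the levels $\ell_i(T)$. Then $G(T)$ contains $y([0,T])$ and $B(T)$, and $B(T)\to B$. Take $T$ so large that $\ell_i(T)<y_i(0)$ for all $i\in I_1$, and that every non-null face of $B$ is expanding for $B(T)$.

For $i\in I_1\cup I_2$, the $i$th side of $G(T)$ is nondegenerate. Each of its faces is either inherited from a non-null face of $B$, or reached by $y$ from the inside. In both cases it is expanding for $G(T)$. For $i\in I_0$, we have $f_i(0,\cdot)=0$ on $G(T)$. By \eqref{faces}, $G(T)$ is self-sustaining. It has more than one point because $I_1\cup I_2$ is nonempty.
\end{IEEEproof}

\begin{lem}\label{unif}
Let the network be self-regulated, let all solutions of \eqref{und} be bounded, and let $\{x^*\}$ be the only self-sustaining box. For every $r$, every box $K$ and every $\epsilon>0$, there is $T$ such that
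\[
|z(t)-x^*|<\epsilon
\]
whenever $t\ge T$ and $z:[-r,t]\to K$ is an $r$-trajectory. Moreover, $x^*$ has the stability property in the definition of DI-GAS.
\end{lem}

\begin{IEEEproof}
Again let $x^*=0$. By Lemma~\ref{rec}, every bounded $r$-trajectory on a half-line comes arbitrarily close to $0$ at arbitrarily large $|t|$. This applies to the solutions of \eqref{und}, so by Lemma~\ref{anch} the only anchored box is $\{0\}$.

We claim that every bounded $r$-trajectory $z$ on $(-\infty,0]$ vanishes. Let $B$ be the smallest box containing its values; then $0\in B$. Suppose that $\ub_i>0$, and choose $t_k\le0$ with $z_i(t_k)\to\ub_i$. By Lemma~\ref{comp}, a subsequence of $z(\cdot+t_k)$ converges to an $r$-trajectory $w:(-\infty,0]\to B$ with $w_i(0)=\ub_i$. Since $w$ comes arbitrarily close to $0$, we have $w_i(t)<\ub_i$ for some $t<0$. By Lemma~\ref{cross}, this face is expanding. The same holds for lower faces at negative levels. So $B$ is anchored, and $B=\{0\}$.

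If the first assertion failed, there would be $t_k\to\infty$ and $r$-trajectories $z^k:[-r,t_k]\to K$ with $|z^k(t_k)|\ge\epsilon$. A limit of $z^k(\cdot+t_k)$ would contradict the claim.

For stability, apply the first assertion with $K=\{x\in X:|x|\le\epsilon\}$. While a solution stays in $K$, Gronwall's inequality gives $\|x\|_t\le e^{Lt}\|x\|_0$, with $L$ independent of the delays. If $\|x\|_0<\epsilon e^{-LT}$, the first time at which $|x(t)|=\epsilon$ would therefore exceed $T$. The first assertion excludes this.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t1}]
Clearly (a) implies (b) and (d). Theorem~\ref{t3}(ii) shows that (b) and (c) are equivalent. Since solutions are bounded, Lemma~\ref{unif} shows that (c) implies (a). Finally, let $X=\R^n$ and assume (d). Then there is no other equilibrium, and Theorem~\ref{t4}(i) excludes self-sustaining boxes with more than one point. So (c) holds.
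\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p1}]
Consider the property
\begin{equation}\label{v}
v\ge0,\quad v\ne0,\quad (|A|v)_i>d_iv_i\ \text{ whenever }v_i>0 .
\end{equation}
When all $d_i>0$, Perron--Frobenius theory shows that such a $v$ exists if and only if $\varrho(D^{-1}|A|)>1$.

Assume \eqref{H}. The network is self-regulated and has a unique equilibrium. If a self-sustaining box had more than one point, then subtracting the two inequalities in \eqref{faces} would give \eqref{v} for $v=\ub-\lb$. If $A-D$ had an eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$, then $|\lambda+d_i|>d_i$, and the moduli of the entries of an eigenvector would satisfy \eqref{v}. Thus $A-D$ is Hurwitz, and Lemma~\ref{unif} applies.

By stability and linearity, all solutions with $\|\xi\|_0\le1$ and delays bounded by $r$ stay in one box. Lemma~\ref{unif} then gives a time $T$ such that
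\begin{equation}\label{quarter}
\|\xi\|_T\le\tfrac14\|\xi\|_0
\end{equation}
for all delays bounded by $r$. Iterating proves exponential stability.

Conversely, assume DI-GAS. Then $\det(D-A)\ne0$. Suppose that some $d_i<0$. As $\tau\to\infty$, the function $\det(\lambda I+D-e^{-\lambda\tau}A)$ tends to $\det(\lambda I+D)$ locally uniformly on $\operatorname{Re}\lambda>0$. By Hurwitz's theorem it has a zero there for large $\tau$, which gives an unbounded solution for a constant delay. Hence all $d_i\ge0$.

Now \eqref{v} is impossible, since it would make $[-v,v]$ self-sustaining and Theorem~\ref{t3}(ii) would give a nonconstant periodic solution. Suppose that $d_i=0$. As $\det(D-A)\ne0$, there is a simple cycle $i=i_0,i_1,\dots,i_k=i$, possibly a loop, with all $a_{i_li_{l-1}}\ne0$. Put $v_i=1$, choose $v_{i_1},\dots,v_{i_{k-1}}>0$ successively with $d_{i_l}v_{i_l}<|a_{i_li_{l-1}}|v_{i_{l-1}}$, and set the other entries to zero. This gives \eqref{v}. So all $d_i>0$, and $\varrho(D^{-1}|A|)\le1$.
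\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t2}]
Let $\xi$ solve \eqref{lin} with the same delays as $x$ and with initial condition $x-x^*$. For fixed $r$ and $T$, Gronwall's inequality gives
\[
\|x-x^*-\xi\|_t=o(\|x-x^*\|_0),
\]
uniformly in $t\in[0,T]$ and in the delays bounded by $r$. If \eqref{H} holds, then \eqref{quarter} yields $\|x-x^*\|_T\le\frac12\|x-x^*\|_0$ for small data, and iteration gives DI-LES. Conversely, if $x^*$ is DI-LES, then scaling the initial deviation to zero transfers the exponential estimate to \eqref{lin}. Proposition~\ref{p1} then gives \eqref{H}. So DI-LES is equivalent to \eqref{H}.

Suppose now that $x^*$ is DI-LES. If $\{x^*\}$ is the only self-sustaining box, Theorem~\ref{t3}(i) shows that every solution enters the region of exponential convergence. Hence $x^*$ is DI-GAS. If there is another such box, Theorem~\ref{t3}(ii) gives a solution that does not converge to $x^*$.
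\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{c1}]
Solutions are bounded because $X$ is compact. Definition~1, condition (c) and condition \eqref{H} are first-order formulas over the reals. Both claims follow from Tarski's quantifier elimination~\cite{tarski}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{c2}]
Only the ``if'' part needs proof. Suppose that the equilibrium is not DI-GAS. A second equilibrium contradicts attractivity. Otherwise, by Theorem~\ref{t1}, there is a self-sustaining box $B$ with more than one point.

Suppose that $j\to i$ is an edge with $B_j$ nondegenerate and $B_i=\{b_i\}$. Move both $j$th faces slightly outward. The box remains self-sustaining, and strictness of the sign now gives $m_i(b_i,B)<0<M_i(b_i,B)$. So the $i$th faces can be moved outward too. After finitely many such steps, the nodes with degenerate sides depend only on one another. They can be kept at rest at their levels, whatever the delays. Theorem~\ref{t4}(ii), applied to the remaining nodes with $T$ large, gives a nonconvergent solution.
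\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{c3}]
Let $x^*$ and $q$ be the two equilibria. Take a solution $y$ of \eqref{und} that converges to $q$ and starts on the open segment between $q$ and $x^*$. Let $B$ be the smallest box containing $x^*$ and $y([0,T])$.

Consider an upper face with $\ub_i>x_i^*$. It is attained by $y$. If $q_i\le x_i^*$, then $y_i(0)\le x_i^*<\ub_i$. If $q_i>x_i^*$, then $y_i(0)<q_i$, so $y_i(0)<y_i(T)\le\ub_i$ for large $T$. In both cases the face is expanding by Lemma~\ref{cross}. Lower faces are treated in the same way. Thus $B\ne\{x^*\}$ is anchored at $x^*$.

Lemma~\ref{anch} and Theorem~\ref{t3}(ii) now give the first claim. For the second, the enlargement in the preceding proof leaves no degenerate side when the graph is strongly connected.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

\subsection{Connections with monotone enclosures}

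M\"uller's bounding equations~\cite{muller},
\[
\dot{\lb}_i=m_i(\lb_i,B),\qquad \dot{\ub}_i=M_i(\ub_i,B),
\]
define a system that is monotone for inclusion of boxes. Inequalities \eqref{faces} say that it moves the faces strictly outward. Theorem~\ref{t1} therefore shows that the vector field of this monotone system decides the stability of a network that need not be monotone.

For example, consider the Hopfield network with
\[
f_i(s,y)=-d_is+c_i+\sum_ja_{ij}\phi_j(y_j),
\]
where $d_i>0$, the $\phi_j$ are bounded, locally Lipschitz and strictly increasing, and the graph is strongly connected. Write $A=A^+-A^-$ for the splitting into positive and negative parts. By Theorem~\ref{t1} and the proof of Corollary~\ref{c2}, an equilibrium is DI-GAS if and only if it is unique and no pair $\lb\ll\ub$ satisfies
\begin{align*}
D\ub&\ll c+A^+\phi(\ub)-A^-\phi(\lb),\\
D\lb&\gg c+A^+\phi(\lb)-A^-\phi(\ub).
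\end{align*}

The theorem also measures the conservatism of the nested-box method~\cite{bertsekas,lr,sontag}. Let $X$ be compact and $f_i(s,y)=d_i(h_i(y)-s)$, with $d_i>0$ and $h(X)\subset\operatorname{int}X$. Put $H(B)=\prod_ih_i(B)$. The method requires the boxes $H^k(X)$ to shrink to a point. This implies (c), since a self-sustaining box satisfies $B\subseteq H(B)$.

If the requirement fails, the boxes decrease to a box $B=H(B)$ with more than one point. Let $b$ be its center. Then $B$ is self-sustaining for the map $b+(1+\epsilon)(h-b)$, for every small $\epsilon>0$. So the nested-box condition is necessary for any DI-GAS property that survives small perturbations of $h$.

\subsection{A critical network}

The nested-box condition is not necessary for DI-GAS itself. Consider
\begin{align*}
\dot x_1(t)&=-x_1(t)-x_1(t-\tau_{11}(t)),\\
\dot x_2(t)&=-x_2(t)-x_2(t-\tau_{22}(t))+x_1(t-\tau_{21}(t)).
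\end{align*}
Here $\varrho(D^{-1}|A|)=1$ and $\det(D-A)=4$, so the origin is DI-GAS. An invariant box with side lengths $v$ must satisfy $v_1+v_2\le v_2$, and so has empty interior. Stability therefore cannot be proved by a family of invariant boxes around the origin. Lemma~\ref{anch} takes the place of such a family in the general proof.

\subsection{The role of the hypotheses}

\emph{Self-regulation cannot be omitted from Theorem~\ref{t1}.} On $X=[0,1]$, let
\[
f(s,y)=\min(s,1-s)-2\min(s,y).
\]
Every box satisfies $M(\lb,B)\le-\lb$, so $\{0\}$ is the only self-sustaining box. Yet for the constant delay $\ln16$, the function $\epsilon e^{t/2}$ is a solution until it reaches $\frac12$. The origin is thus unstable.

\emph{The modulation in \eqref{sin} cannot be omitted.} On $X=[-\frac32,\frac32]$, consider
\[
\dot x(t)=-x(t)-g(x(t-\tau)),
\]
where $g$ is odd, vanishes on $[0,1]$, equals $\frac32$ on $[\frac54,\frac32]$, and is linear in between. The box $[-\frac54,\frac54]$ is self-sustaining, so Theorem~\ref{t4}(ii) applies. We show that the origin is nevertheless globally asymptotically stable for every constant $\tau$. Local stability and the case $\tau=0$ are clear.

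Call an interval \emph{quiet} if $|x|\le1$ on it. After a quiet interval of length $\tau$, we have $\dot x=-x$ forever. If $x>-1$ on $\R_+$, then $\dot x\le-x$ for $t\ge\tau$, so $x$ is eventually quiet. The same holds if $x<1$ on $\R_+$.

Otherwise $x$ passes between $-1$ and $1$, at speed at most $\frac52$. So there is a quiet interval $[\alpha,\beta]$ of length at least $\frac45$. Then $\dot x=-x$ on $[\alpha+\tau,\beta+\tau]$, and $|x(\beta+\tau)|\le\frac32e^{-4/5}$. Since $|g|\le\frac32$, the interval
\[
\big[\alpha+\tau+\ln\tfrac32,\ \beta+\tau+\ln\big(3(1-e^{-4/5})\big)\big]
\]
is quiet. It is longer than $[\alpha,\beta]$ by $\ln(2(1-e^{-4/5}))>0$. Repeating this argument produces a quiet interval of length $\tau$, so $x(t)\to0$.

\emph{What is not characterized.} Boundedness of solutions is a hypothesis of Theorems~\ref{t1} and~\ref{t2}. It is necessary for DI-GAS, and it is automatic for the saturating models above, but we give no exact test for it in general. Also, necessity uses the freedom to choose each $\tau_{ij}$ separately. If the delays must be constant, or if some are zero or shared between links, our conditions remain sufficient but need not be necessary.

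\section{Conclusions}\label{sec:concl}

We have given necessary and sufficient conditions for global stability of nonlinear networks with bounded solutions under all bounded time-varying delays, without assuming monotonicity. For self-regulated networks there is a single obstruction, a self-sustaining box other than the equilibrium. Such a box always carries a periodic solution for suitable periodic delays. In its absence the equilibrium is stable and attracts every solution. For general smooth networks, the same obstruction and a linear test decide global stability with local exponential convergence. An exact criterion for constant delays remains open, and the last example shows that it must be a different one.

\section*{Appendix\\Crossing and compactness properties}

\begin{lem}\label{cross}
Let $B$ be a box, and let $\zeta:[t_0,t_1]\to X_i$ be absolutely continuous with $m_i(\zeta,B)\le\dot\zeta\le M_i(\zeta,B)$ almost everywhere. If $\zeta(t_0)<\zeta(t_1)$, then $M_i(s,B)>0$ for all $s\in[\zeta(t_0),\zeta(t_1)]$. If $\zeta(t_0)>\zeta(t_1)$, then $m_i(s,B)<0$ for all $s\in[\zeta(t_1),\zeta(t_0)]$.
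\end{lem}

\begin{IEEEproof}
Suppose that $\zeta(t_0)<\zeta(t_1)$ and that $M_i(s,B)\le0$ for some $s$ in the closed interval. Then $\eta=\zeta-s$ satisfies $\dot\eta\le L|\eta|$, where $L$ is a Lipschitz constant. By Gronwall's inequality, $\eta(t_0)<0$ implies $\eta(t_1)<0$, and $\eta(t_0)=0$ implies $\eta(t_1)\le0$. Both contradict the position of $s$. The second assertion is symmetric.
\end{IEEEproof}

\begin{lem}\label{comp}
Let $\mathcal I$ be $\R$ or $(-\infty,0]$. Let $z^k$ be $r$-trajectories with values in a fixed box, whose domains eventually contain each compact subinterval of $\mathcal I$. Then a subsequence converges locally uniformly on $\mathcal I$ to an $r$-trajectory.
\end{lem}

\begin{IEEEproof}
By \eqref{incl}, the $z^k$ eventually have a common Lipschitz constant on each compact subinterval. The Arzel\`a--Ascoli theorem gives a subsequence converging to a Lipschitz function $z$. Then $Q_{z^k}(t)\to Q_z(t)$ for each $t$. Since $m_i$ and $M_i$ are continuous, the integrated form of \eqref{incl} passes to the limit.
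\end{IEEEproof}

\end{document}
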